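\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\val}{\mathit{val}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\tm}[1]{\mathtt{#1}}
\newcommand{\nt}[1]{\mathit{#1}}
\newcommand{\ty}[1]{\mathsf{#1}}
\newcommand{\kw}[1]{\mathbf{#1}}
\newcommand{\IF}[3]{\kw{if}\ #1\ \kw{then}\ #2\ \kw{else}\ #3}
\newcommand{\INC}[5]{\kw{inc}_{#1}\ #2\ \kw{to}\ #3\ \kw{in}\ #4\ \kw{else}\ #5}

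\title{Complexity of Model Checking Recursion Schemes\\ for Fixed Properties: an Infinite Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kobayashi and Ong identified two levels of difficulty for model checking order-$n$ recursion schemes: $n$-EXPTIME for trivial tree automata, and $(n-1)$-EXPTIME for disjunctive ones. We show that infinitely many levels lie in between, each attained by a single property. For every $r\ge1$ we construct one trivial automaton whose acceptance problem, for schemes of any fixed order $n\ge2$ and size $N$, is complete for deterministic time $\exp_n(O(\log^r N))$. Hence, without any complexity-theoretic assumption, the fixed properties of the modal mu-calculus admit no complexity dichotomy, and no classification into finitely many degrees. We also show that no nontrivial regular property is easier than $(n-1)$-EXPTIME. The main proof ties the cost of higher-order model checking to rank bounds from communication complexity.
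\end{abstract}

\section{Introduction}

A higher-order recursion scheme is a simply-typed grammar that generates one possibly-infinite tree. Ong~\cite{Ong06} proved that it is decidable whether the tree of an order-$n$ scheme satisfies a modal mu-calculus formula, or equivalently is accepted by an alternating parity tree automaton (APT). The problem is $n$-EXPTIME complete. Kobayashi~\cite{Kob09} turned this theorem into a method for verifying functional programs. In that application the specification is usually small and fixed while the program varies, so one would like to know which specifications are cheaper than the worst case, and by how much.

Kobayashi and Ong~\cite{KO11} took up this question for two classes of automata. For \emph{trivial} APT, which express safety properties, the problem remains $n$-EXPTIME complete, even for a fixed automaton. For \emph{disjunctive} APT, which express reachability and other path properties, it is $(n-1)$-EXPTIME complete. Later results on temporal logics~\cite{HT10} and on finiteness and unboundedness~\cite{Par17} also gave bounds of the form $k$-EXPTIME or $k$-EXPSPACE. It is therefore natural to hope for a classification theorem that assigns each regular property to one of a few complexity classes, as the dichotomy theorem~\cite{Bul17,Zhu17} does for constraint satisfaction problems.

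We show that there is no such theorem. Write $\exp_0(x)=x$ and $\exp_{i+1}(x)=2^{\exp_i(x)}$, and let $N$ be the size of the input. Our results are the following.
\begin{enumerate}
\item[(i)] For every $r\ge1$ there is a property $L_r$, recognised by a trivial APT, such that for every $n\ge2$, model checking order-$n$ schemes against $L_r$ is complete for deterministic time $\exp_n(O(\log^r N))$ (Theorem~\ref{thm:main}).
\item[(ii)] These problems form an infinite strictly increasing chain under polynomial-time reductions. For $r\ge2$ they are neither in $(n-1)$-EXPTIME nor $n$-EXPTIME hard (Corollary~\ref{cor:hierarchy}). The separations are unconditional.
\item[(iii)] Every nontrivial regular property is $(n-1)$-EXPTIME hard on order-$n$ schemes (Theorem~\ref{thm:rice}). Thus no choice of specification saves more than the one exponential saved in~\cite{KO11}.
\end{enumerate}

The idea behind (i) is as follows. The cost of model checking depends on how much one must remember about a first-order argument, that is, a tree context with $k$ kinds of holes. Polynomially many bits suffice for a disjunctive APT, whereas exponentially many are needed in general. For $L_r$ the amount is $2^{\Theta(\log^r k)}$. This property says that all \emph{assertions} in the tree hold, where an assertion demands that a conjunction and a disjunction have the same truth value. Boolean functions that have both descriptions span a space of only quasi-polynomial dimension, by an argument of Lov\'asz and Saks~\cite{LS93}. The bound is tight, and nesting assertions gives the exponents $r$.

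There is one obstacle. The set of inputs on which a context violates an assertion can be arbitrary, so contexts still have doubly exponentially many behaviours. We overcome this by showing that, inside any given surrounding term, a context can be replaced by a short one that remembers a single violation in addition to its ordinary values.

Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:prop} defines the properties $L_r$. Section~\ref{sec:main} proves the upper and lower bounds. Section~\ref{sec:app} derives (ii) and (iii). Section~\ref{sec:related} discusses related work, and Section~\ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:pre}

\subsubsection*{Recursion schemes}
Types are given by $\kappa::=o\mid\kappa_1\to\kappa_2$. The type $o$ has order $0$. The order of $\kappa_1\to\kappa_2$ is the maximum of $\mathit{order}(\kappa_1)+1$ and $\mathit{order}(\kappa_2)$. A \emph{recursion scheme} $\G$ consists of a ranked alphabet $\Sigma$ of terminals, a finite set of typed non-terminals with a start symbol $S:o$, and one rule $F\,x_1\cdots x_l\to t$ for each non-terminal $F$. Both sides of a rule have type $o$, and $t$ is an applicative term over terminals, non-terminals and $x_1,\dots,x_l$.

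The order of $\G$ is the largest order of a non-terminal. Its size $N$ counts the rules and the types written out in full, so all arities are at most $N$. Rewriting $S$ produces in the limit the \emph{value tree} $\sem{\G}$, which has the nullary symbol $\bot$ wherever no terminal is ever produced. Trees are ordered by $t\sqsubseteq T$ if $t$ is obtained from $T$ by replacing some subtrees by $\bot$. We do not assume that schemes are safe.

For a rule $F\,\vec x\to t$, define closed simply-typed $\lambda$-terms
\[
F^{(0)}=\lambda\vec x.\bot,\qquad F^{(i+1)}=\lambda\vec x.\,t^{(i)},
\]
where $t^{(i)}$ is $t$ with each non-terminal $G$ replaced by $G^{(i)}$. We use the standard fact that the normal forms of $S^{(0)},S^{(1)},\dots$ form a chain of finite trees with least upper bound $\sem{\G}$.

\subsubsection*{Monotone models}
Let $D$ be a finite lattice. Interpret each terminal $a$ of arity $k$ by a monotone function $\hat a:D^k\to D$, and interpret $\bot$ by the least element. A finite tree $t$ then has a value $\val(t)\in D$. For an arbitrary tree put $\val(T)=\bigsqcup\{\val(t)\mid t\sqsubseteq T,\ t\text{ finite}\}$.

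The \emph{monotone model} interprets $o$ by $D$, and function types by the sets of all monotone functions. We write $|M|$ for the denotation of a closed $\lambda$-term $M$. The elements $|F^{(i)}|$ are the Kleene iterates of the rules. Hence the least solution of the rules gives $S$ the value
\begin{equation}\label{eq:adequacy}
\textstyle\bigsqcup_i|S^{(i)}|\;=\;\val(\sem{\G}).
\end{equation}

\subsubsection*{Trivial APT and complexity classes}
A \emph{trivial APT} has a finite set $Q$ of states, an initial state, and a transition function $\delta$. For a state $q$ and a symbol $a$ of arity $k$, $\delta(q,a)$ is a positive Boolean formula over $\{1,\dots,k\}\times Q$. In state $q$ at a node labelled $a$, a run chooses a set of pairs satisfying $\delta(q,a)$, and for each chosen $(i,q')$ it continues in state $q'$ at child $i$. A tree is accepted if it has a run; no condition is imposed on infinite paths. These automata correspond to a fragment of the modal mu-calculus with greatest fixpoints only~\cite{KO11}.

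For a set $L$ of trees, $\MC_n(L)$ is the problem of deciding, given a scheme $\G$ of order at most $n$, whether $\sem{\G}\in L$. Hardness refers to polynomial-time many-one reductions. Logarithms are to base $2$. We put
\[
\TT(n,r)\;=\;\bigcup_{c>0}\mathrm{DTIME}\bigl(\exp_n(c\log^rN)\bigr).
\]
Note that $\TT(n,1)$ is $(n-1)$-EXPTIME. Constants hidden by $O(\cdot)$ may depend on $n$ and $r$. We write $[P]\in\{0,1\}$ for the truth value of a statement $P$.

\section{Trivial APT for Nested Assertions}\label{sec:prop}

Fix $r\ge1$. We use the \emph{sorts} $\sC,\sX_1,\dots,\sX_r,\sA_1,\dots,\sA_r$, which stand for clauses, exclusive-ors and conjunctions. The alphabet $\Sigma_r$ has constants $0_s$ and $1_s$ for every sort $s$, a unary symbol $\tm{test}$, a binary symbol $\tm{br}$, and the following binary \emph{connectives}.
\[
\begin{array}{llll}
\text{symbol}&\text{sorts}&\text{result on bits }x,y&\\\hline
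\tm{or}&\sC\times\sC\to\sC&x\vee y&\\
\tm{xor}_j&\sX_j\times\sX_j\to\sX_j&x+y\bmod 2&(1\le j\le r)\\
\tm{and}_j&\sX_j\times\sA_j\to\sA_j&x\wedge y&(1\le j\le r)\\
\tm{eq}_j&\sA_j\times\sC\to\sX_{j+1}&x\text{ if }x=y,\text{ failure otherwise}&(1\le j<r)
\end{array}
\]
The sorts belong to the property only. A scheme has the single base type $o$, and may generate any tree over $\Sigma_r$, however ill-sorted.

Let $D$ consist of a least element $\bot$, a greatest element $\top$, and the pairwise incomparable \emph{proper} values $(s,b)$, where $s$ is a sort and $b$ is a bit. Think of $\bot$ as ``no value'' and of $\top$ as ``an assertion has failed''. The constant $b_s$ denotes $(s,b)$. For any other terminal $a$, the value $\hat a(\vec d\,)$ is given by the first clause that applies.
\begin{enumerate}
\item[(1)] If some $d_i$ is $\top$, the value is $\top$.
\item[(2)] If $a$ is a connective and the $d_i$ are proper and have the required sorts, the value is given by the table. Failure gives $\top$.
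\item[(3)] If $a=\tm{test}$ and $d_1=(\sA_r,1)$, the value is $\top$.
\item[(4)] Otherwise the value is $\bot$.
\end{enumerate}
These functions are monotone. Indeed, if $\vec d<\vec e$ and $\vec e$ does not contain $\top$, then $\vec d$ contains $\bot$ but not $\top$, so $\hat a(\vec d\,)=\bot$.

\begin{definition}
$L_r$ is the set of trees $T$ over $\Sigma_r\cup\{\bot\}$ with $\val(T)\ne\top$.
\end{definition}

Thus a tree violates $L_r$ just if it has a finite subtree $\tm{eq}_j\,u\,v$ whose arguments evaluate to different bits of the required sorts, or a finite subtree $\tm{test}\,u$ in which $u$ evaluates to $(\sA_r,1)$.

\begin{proposition}
$L_r$ is recognised by a trivial APT.
\end{proposition}
\begin{proof}
Take the elements of $D$ as states, together with an initial state $q_I$. Put
\[
\delta(d,a)=\bigvee_{\hat a(\vec e)\le d}\ \bigwedge_i\,(i,e_i),
\qquad
\delta(q_I,a)=\bigvee_{d\ne\top}\delta(d,a).
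\]
If $T$ has a run from $d$, then $\val(t)\le d$ for every finite $t\sqsubseteq T$, by induction on $t$. Conversely, labelling each node by the value of its subtree gives a run from $\val(T)$.
\end{proof}

A \emph{formula} is a finite well-sorted term built from constants, connectives and sorted variables. On an assignment of bits to its variables, a formula $g$ either \emph{fails}, because one of its $\tm{eq}$ symbols does, or yields a bit. We write $\hat g$ for the function on $D$ that $g$ defines.

\begin{example}
The formula $\tm{eq}_1\,(\tm{and}_1\,x_1\,(\tm{and}_1\,x_2\,1_{\sA_1}))\,(\tm{or}\,y_1\,y_2)$ has sort $\sX_2$. It yields $x_1\wedge x_2$, provided that this equals $y_1\vee y_2$. So a conjunction may be used inside a sum, but only if it is also presented as a disjunction of variables.
\end{example}

\section{Nested Assertions and the Complexity of Model Checking}\label{sec:main}

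This section proves our main theorem.

\begin{theorem}\label{thm:main}
For all $r\ge1$ and $n\ge2$, the problem $\MC_n(L_r)$ is $\TT(n,r)$-complete.
\end{theorem}

\subsection{Upper Bound}

We first show that formulas can be shortened, then extend this to arbitrary first-order arguments, and finally give an algorithm that tabulates non-terminals on short first-order arguments only.

\subsubsection*{Short formulas}
The first lemma is a version of the halving argument of Lov\'asz and Saks~\cite{LS93}. Let $Z$ be a finite set, $V$ a subspace of $\FF_2^Z$, and $\mathcal Y$ a family of subsets of $Z$. Call $W\subseteq Z$ \emph{certified} for $(Z,V,\mathcal Y)$ if $W$ is a union of members of $\mathcal Y$ and is also the set of common zeros of a subset of $V$.

\begin{lemma}\label{lem:rank}
Suppose that $|\mathcal Y|\le k$, where $k\ge1$, and that $\dim V<2^i$. Then the indicator functions of the certified sets span a space of dimension at most $k^i$.
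\end{lemma}
\begin{proof}
By induction on $i$. If $i=0$ then $V=0$, and only $Z$ can be certified.

Let $\dim V<2^{i+1}$. For $Y\in\mathcal Y$, let $V|_Y$ be the space of restrictions to $Y$ of functions in $V$, and let $V_Y$ be the space of functions in $V$ that vanish on $Y$. Their dimensions add up to $\dim V$. Call $Y$ \emph{light} if $\dim V|_Y<2^i$, and \emph{heavy} otherwise. If $Y$ is heavy then $\dim V_Y<2^i$.

Let $W$ be certified. If $W$ contains a heavy $Y$, the functions that define $W$ vanish on $Y$. So $W$ is certified for $(Z,V_Y,\mathcal Y)$, and by induction these sets contribute dimension at most $k^i$ for each heavy $Y$.

Otherwise $W$ is a union of light sets. List all light sets as $Y_1,Y_2,\dots$, and put $Z_t=Y_t\setminus\bigcup_{u<t}Y_u$. The indicator of $W$ is the sum of the indicators of the sets $W\cap Z_t$. Each $W\cap Z_t$ is certified for $(Z_t,V|_{Z_t},\{Y\cap Z_t\mid Y\in\mathcal Y\})$, and $\dim V|_{Z_t}<2^i$. These sets therefore contribute dimension at most $k^i$ for each light set. The total is at most $k\cdot k^i$.
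\end{proof}

\begin{lemma}\label{lem:short}
There is a constant $c_r$ with the following property. For every formula $g$ in at most $k$ variables, $k\ge2$, there is a formula $g'$ of the same sort, over the same sorted variables and of size at most $2^{c_r\log^rk}$, such that whenever $g$ yields a bit, $g'$ yields the same bit.
\end{lemma}
\begin{proof}
Let $Z$ be the set of assignments on which $g$ does not fail. If $Z$ is empty, take a constant for $g'$. Otherwise call a formula \emph{total} if it fails nowhere on $Z$, and identify it with the element of $\FF_2^Z$ that it defines. Subformulas of total formulas are total. Let $V_j$ be spanned by the constant $1$, the variables, and all total formulas of sort $\sX_j$. Put $d_j=\dim V_j$. Then $d_1\le k+1$.

Let $\mathcal Y$ consist of $Z$ and, for each variable, the set of points of $Z$ at which that variable is $1$. A formula of sort $\sC$ is the indicator of a union of members of $\mathcal Y$. A total formula of sort $\sA_j$ is a conjunction of elements $v$ of $V_j$, so it is the indicator of the set of common zeros of the functions $1+v\in V_j$. Hence every total formula $\tm{eq}_j\,u\,v$ is the indicator of a set certified for $(Z,V_j,\mathcal Y)$. A total formula of sort $\sX_{j+1}$ is a sum of such formulas, variables and constants. By Lemma~\ref{lem:rank},
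\[
d_{j+1}\le(k+1)+(k+1)^{\lfloor\log d_j\rfloor+1}.
\]
Therefore $d_j=2^{O(\log^jk)}$.

We now replace each total formula by a short total formula that is equal to it on $Z$. For sorts $\sC$ and $\sX_1$, size $O(k)$ suffices. Suppose that size $\ell_j$ suffices for sort $\sX_j$. In a formula of sort $\sA_j$, consider the conjuncts $v$ of sort $\sX_j$, and keep only enough of them for the functions $1+v$ to form a basis of their span. The common zeros do not change, so size $O(d_j\ell_j)$ suffices. In a formula of sort $\sX_{j+1}$, choose a basis from among the summands, and express the sum in that basis. This leaves at most $d_{j+1}$ summands, so we may take $\ell_{j+1}=O(d_{j+1}(d_j\ell_j+k))$. Thus size $2^{O(\log^jk)}$ suffices for sorts $\sX_j$ and $\sA_j$. Since $g$ is total, the lemma follows.
\end{proof}

\subsubsection*{Short first-order arguments}
A first-order argument of a scheme need not be a formula: it may be ill-sorted, or contain $\tm{br}$, $\tm{test}$ and $\bot$. The following class of functions covers all cases.

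\begin{definition}\label{def:tame}
A monotone function $f:D^k\to D$, $k\ge0$, is \emph{tame} if there is a set $U\subseteq\{1,\dots,k\}$ of \emph{used} positions such that $f(\vec d\,)$ depends only on $(d_i)_{i\in U}$, is $\top$ whenever one of these is $\top$, and one of the following holds.
\begin{enumerate}
\item[(a)] $f$ is the $i$-th projection and $U=\{i\}$.
\item[(b)] $f$ takes no proper value.
\item[(c)] There are sorts $(s_i)_{i\in U}$ and a formula $g$, with variables among $(x_i:s_i)_{i\in U}$, as follows. Call $\vec d$ \emph{well-sorted} if $d_i$ is proper of sort $s_i$ for each $i\in U$. Then $f(\vec d\,)\in\{\hat g(\vec d\,),\top\}$ for well-sorted $\vec d$, and $f(\vec d\,)\in\{\bot,\top\}$ for all other $\vec d$.
\end{enumerate}
\end{definition}

Projections, constant functions and the interpretations of terminals are tame.

\begin{lemma}\label{lem:closed}
Tame functions are closed under composition.
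\end{lemma}
\begin{proof}
Let $f'(\vec d\,)=f(f_1(\vec d\,),\dots,f_l(\vec d\,))$, where $f$ and the $f_i$ are tame with used sets $U$ and $U_i$. The set $U'=\bigcup_{i\in U}U_i$ satisfies the first two requirements for $f'$. If $f$ is a projection, or $f'$ takes no proper value, we are done.

Otherwise fix $\vec e$ such that $f'(\vec e\,)$ is proper. Then $f$ satisfies (c), say with sorts $s_i$ and formula $g$, and $f_i(\vec e\,)$ is proper of sort $s_i$ for each $i\in U$. Each of these $f_i$ thus satisfies (a) or (c), so $e_j$ is proper for all $j\in U'$. Give position $j$ the sort of $e_j$. Let $g_i$ be the variable that $f_i$ projects to, or the formula of $f_i$. In both cases $g_i$ has sort $s_i$ and respects the sorts just chosen. Let $g'$ be $g$ with $g_i$ substituted for $x_i$.

If $\vec d$ is well-sorted, each $f_i(\vec d\,)$ with $i\in U$ is $\hat g_i(\vec d\,)$ or $\top$. Hence $f'(\vec d\,)$ is $\hat g'(\vec d\,)$ or $\top$. Conversely, if $f'(\vec d\,)$ is proper, each such $f_i(\vec d\,)$ is proper of sort $s_i$, and this forces $\vec d$ to be well-sorted. So $f'$ satisfies (c).
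\end{proof}

Fix a scheme of size $N\ge2$. For $1\le k\le N$ we define a set $\mathcal S_k$ of \emph{short} functions $D^k\to D$. It contains the projections. Each of its other members $s$ is specified by
\begin{itemize}
\item a set $U\subseteq\{1,\dots,k\}$;
\item optionally, a point $\vec e\in D^k$; and
\item optionally, sorts for the positions in $U$ and a formula $g'$ over the corresponding variables, of size at most $2^{c_r\log^rN}$.
\end{itemize}
Its value is given by the first case that applies:
\[
s(\vec d\,)=
\begin{cases}
\top&\text{if $d_i=\top$ for some $i\in U$, or $\vec e$ is given and $d_i\ge e_i$ for all $i\in U$},\\
\hat g'(\vec d\,)&\text{if $g'$ is given and $\vec d$ is well-sorted},\\
\bot&\text{otherwise.}
\end{cases}
\]
The first case describes an upward-closed set. A point above a well-sorted point either agrees with it on $U$ or falls under the first case. So $s$ is monotone, and it is tame with used set $U$. The tables of all members of $\mathcal S_k$ can be listed in time $\exp_2(O(\log^rN))$.

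\begin{lemma}\label{lem:context}
Let $t$ be a finite ground term built from tame functions and one further symbol $\varphi$ of arity $k$, where $1\le k\le N$. Write $t[f]$ for its value when $\varphi$ denotes $f$. For every tame $f:D^k\to D$ there is $s\in\mathcal S_k$ with $s\le f$ and $t[s]=t[f]$.
\end{lemma}
\begin{proof}
If $f$ is a projection, take $s=f$. Otherwise let $U$ be the used set of $f$. We first show that for every $\vec e\in D^k$ there is $s\in\mathcal S_k$, with used set $U$, such that
\begin{equation}\label{eq:agree}
s(\vec d\,)=f(\vec d\,)\quad\text{whenever }\vec d=\vec e\text{ or }f(\vec d\,)\ne\top.
\end{equation}
Include the point $\vec e$ in the specification of $s$ just if $f(\vec e\,)=\top$. In case (c), also include the sorts of $f$ and the formula $g'$ obtained from $g$ by Lemma~\ref{lem:short}. Suppose that $f(\vec d\,)\ne\top$. Since $f$ is tame and monotone, the first case in the definition of $s$ does not apply. If we are in case (c) and $\vec d$ is well-sorted, then $f(\vec d\,)=\hat g(\vec d\,)=\hat g'(\vec d\,)=s(\vec d\,)$. Otherwise both values are $\bot$. This proves~\eqref{eq:agree}, which implies $s\le f$.

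For any such $s$, every subterm $u$ of $t$ with $u[f]\ne\top$ satisfies $u[s]=u[f]$. To see this, note that the used children of $u$ do not have value $\top$. By induction they keep their values. If the head of $u$ is $\varphi$, we then apply~\eqref{eq:agree}. This settles the case $t[f]\ne\top$.

Suppose that $t[f]=\top$. Descend from the root through used children of value $\top$ for as long as possible, ending at a subterm $u$. If the head of $u$ is $\varphi$, let $\vec e$ list the values of its children; otherwise let $\vec e$ be arbitrary. Take the corresponding $s$. The used children of $u$ keep their values, so $u[s]=\top$. This value propagates through used positions to the root.
\end{proof}

The function $s$ depends on $t$, and we do not know $t$ when an argument is passed. The algorithm will therefore take a join over all short functions below the argument.

\subsubsection*{The algorithm}
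For each type $\kappa=\kappa_1\to\dots\to\kappa_l\to o$ occurring in the scheme, we define a set $\mathbb D_\kappa$ of \emph{tables} and a set $\mathbb A_\kappa\subseteq\mathbb D_\kappa$ of \emph{arguments}:
\[
\mathbb D_\kappa=\{\text{all functions }\mathbb A_{\kappa_1}\times\dots\times\mathbb A_{\kappa_l}\to D\},
\qquad
\mathbb A_\kappa=\begin{cases}\mathcal S_l&\text{if $\kappa$ has order }1,\\ \mathbb D_\kappa&\text{otherwise.}\end{cases}
\]
In particular $\mathbb A_o=\mathbb D_o=D$. Tables are ordered pointwise. The application of $\Phi\in\mathbb D_\kappa$ to $\Psi\in\mathbb D_{\kappa_1}$ is defined by
\[
(\Phi\cdot\Psi)(s_2,\dots,s_l)=\bigsqcup\{\Phi(s,s_2,\dots,s_l)\mid s\in\mathbb A_{\kappa_1},\ s\le\Psi\}.
\]
It is monotone in both $\Phi$ and $\Psi$.

For each rule $F\,\vec x\to t$ we compute tables $F_0,F_1,\dots$. The table $F_0$ is constantly $\bot$. The entry $F_{i+1}(\vec s\,)$ is the value of $t$ when $\vec x$ is read as $\vec s$, each terminal $a$ as $\hat a$, each non-terminal $G$ as $G_i$, and application as above. The tables increase with $i$, so they stabilise.

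\begin{lemma}\label{lem:exact}
$S_i=|S^{(i)}|$ for every $i$.
\end{lemma}
\begin{proof}
\emph{The inequality $\le$.} We relate tables to elements of the monotone model. Put $\Phi\lhd f$ if $\Phi(s_1,\dots,s_l)\le f\,e_1\cdots e_l$ whenever $s_j\in\mathbb A_{\kappa_j}$ and $s_j\lhd e_j$ for all $j$. At type $o$ this is the order of $D$. The relation is downward closed in its left argument. Hence $\Phi\lhd f$ and $\Psi\lhd e$ imply $\Phi\cdot\Psi\lhd f\,e$, because every $s\le\Psi$ satisfies $s\lhd e$. Also $\hat a\lhd\hat a$, by monotonicity. Induction on $i$, with an inner induction on right-hand sides, gives $F_i\lhd|F^{(i)}|$.

\emph{The inequality $\ge$.} Consider closed simply-typed $\lambda$-terms with tame functions as constants. By induction on types we define a relation $M\preceq\Phi$ between these terms and tables, together with \emph{admissible pairs}. A pair $(M,s)$ with $s\in\mathbb A_\kappa$ is admissible if either $\kappa$ has order at most $1$ and $M$ is the constant $s$, or $\kappa$ has order at least $2$ and $M\preceq s$. We put $M\preceq\Phi$ if
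\[
|M\,M_1\cdots M_l|\le\Phi(s_1,\dots,s_l)\quad\text{for all admissible }(M_1,s_1),\dots,(M_l,s_l).
\]
At orders $0$ and $1$, this just says that $|M|\le\Phi$. Hence all admissible pairs are related by $\preceq$, and $a\preceq\hat a$ for every terminal $a$.

We claim that $M\preceq\Phi$ and $M'\preceq\Psi$ imply $M\,M'\preceq\Phi\cdot\Psi$. Fix admissible pairs $(M_j,s_j)$ for $2\le j\le l$. If $M'$ has order at least $2$, then $(M',\Psi)$ is admissible, and we use $s=\Psi$ in the join. If $M'$ has order $0$, we use $s=|M'|\le\Psi$.

Let $M'$ have order $1$. Its $\eta$-long normal form is $\lambda\vec x.u$, where $u$ is a first-order term over tame functions. So $|M'|$ is tame by Lemma~\ref{lem:closed}. For a fresh variable $\varphi$, the normal form of $M\,\varphi\,M_2\cdots M_l$ is a term $t$ as in Lemma~\ref{lem:context}. That lemma gives a short $s\le|M'|\le\Psi$ such that
\[
|M\,M'\,M_2\cdots M_l|=|M\,s\,M_2\cdots M_l|\le\Phi(s,s_2,\dots,s_l)\le(\Phi\cdot\Psi)(s_2,\dots,s_l).
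\]
This proves the claim.

Clearly $F^{(0)}\preceq F_0$. Applied to the terms of admissible pairs, $F^{(i+1)}$ reduces to the corresponding instance of $t^{(i)}$, where $t$ is the right-hand side of $F$. The claim and induction on $i$ therefore give $F^{(i)}\preceq F_i$ for all $i$.
\end{proof}

By~\eqref{eq:adequacy} and Lemma~\ref{lem:exact}, the final value of $S_i$ is $\val(\sem{\G})$. It remains to count. Let $R=2^{\log^rN}$, so that $R\ge N$. For a type of order at most $1$ we have $|\mathbb A_\kappa|\le\exp_1(R^{O(1)})$. By induction on $j\ge2$, a table of order at most $j$ has $\exp_{j-1}(R^{O(1)})$ entries, and $|\mathbb A_\kappa|\le\exp_j(R^{O(1)})$ for $\kappa$ of order $j$.

Non-terminals have order at most $n$, and arguments have order at most $n-1$. Hence one round takes time $\exp_{n-1}(R^{O(1)})$. Each entry increases at most twice, so the number of rounds obeys a bound of the same form. Since $\exp_{n-1}(R^{O(1)})=\exp_n(O(\log^rN))$, we have proved:

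\begin{proposition}\label{prop:upper}
$\MC_n(L_r)\in\TT(n,r)$ for $n\ge2$.
\end{proposition}

\subsection{Lower Bound}\label{sec:lower}

Let $h\ge2$ be a parameter, later chosen logarithmic in the input length. We first show that a formula in $2^{O(h)}$ variables can store an array of $2^{h^r}$ bits. We then build large counters from such arrays, and use them to simulate a Turing machine.

\subsubsection*{Addressing an array}
To use the conjunction ``$a_i\ne b_i$ for all $i\in I$'' in an assertion, we must also express it as a disjunction. The next lemma supplies the disjuncts, by universal hashing~\cite{CW79}. Fix $1\le j<r$ and let $B=\{0,1\}^{h^j}$. A \emph{box} is a set $Y_1\times\dots\times Y_h\subseteq B^h$, given together with its factors.

\begin{lemma}\label{lem:box}
There is a family $\mathcal B$ of $2^{O(h)}$ boxes such that, for all $a,b\in B^h$, some box in $\mathcal B$ contains $a$ and satisfies $b_i\notin Y_i$ for every $i$ with $a_i\ne b_i$. Descriptions of the boxes can be listed, and membership in their factors decided, in time $2^{O(h)}$.
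\end{lemma}
\begin{proof}
Choose a prime $p$ with $h^{j+1}<p\le2h^{j+1}$. Regard $z\in B$ as a polynomial over $\FF_p$ of degree less than $h^j$. For $\alpha,u,v\in\FF_p$ let $H(z)=u\cdot z(\alpha)+v$, read as an integer in $\{0,\dots,p-1\}$. A box of $\mathcal B$ is described by $\alpha,u,v$, integers $t_1,\dots,t_h\ge0$ with sum at most $2h$, and residues $w_i$ modulo $2^{t_i}$. Its factors are
\[
Y_i=\{z\in B\mid H(z)\equiv w_i\pmod{2^{t_i}}\}.
\]
There are at most $p^3\binom{3h}{h}2^{2h}=2^{O(h)}$ descriptions.

Given $a$ and $b$, let $I=\{i\mid a_i\ne b_i\}$. The polynomials $a_i-b_i$ with $i\in I$ have fewer than $p$ roots in total. Choose an $\alpha$ that is not among them, and choose $u\ne0$ and $v$ uniformly at random. For $i\in I$, the pair $(H(a_i),H(b_i))$ is uniform among pairs of distinct elements. Its members are therefore congruent modulo $2^t$ with probability at most $(\lceil p/2^t\rceil-1)/(p-1)\le2^{-t}$. Let $t_i$ be the least $t$ for which they are not congruent. Its expectation is at most $\sum_{t\ge0}2^{-t}=2$. So $\sum_{i\in I}t_i\le2h$ for some $u$ and $v$. Put $t_i=0$ for $i\notin I$, and $w_i=H(a_i)\bmod2^{t_i}$ for all $i$.
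\end{proof}

An \emph{address of depth $j$} is a string in $\{0,1\}^{h^j}$.

\begin{lemma}\label{lem:address}
For each $1\le j\le r$ there are
\begin{itemize}
\item a formula $\Delta_j$ of sort $\sX_j$ and size $2^{O(h)}$;
\item for each address $a$ of depth $j$, an assignment $\eta_j(a)$ to the variables of $\Delta_j$; and
\item for each address $b$ of depth $j$, a formula $\Delta_j^b$, obtained from $\Delta_j$ by replacing some occurrences of variables by the constant $0$ of the same sort,
\end{itemize}
such that, for all $a$ and $b$, the formula $\Delta_j^b$ does not fail on $\eta_j(a)$ and yields $[a=b]$. Each of these objects is computable in time $2^{O(h)}$.
\end{lemma}
\begin{proof}
For $j=1$, take a variable $x_v$ of sort $\sX_1$ for each $v\in\{0,1\}^h$, and let $\Delta_1$ be their sum. The assignment $\eta_1(a)$ gives $x_v$ the value $[a=v]$. The formula $\Delta_1^b$ keeps only $x_b$.

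An address of depth $j+1$ is a tuple $(a_1,\dots,a_h)$ of addresses of depth $j$. Take $h$ disjoint copies of the variables of $\Delta_j$, and a variable $y_Y$ of sort $\sC$ for each box $Y\in\mathcal B$. The assignment $\eta_{j+1}(a)$ is $\eta_j(a_i)$ on the $i$-th copy, and gives $y_Y$ the value $[a\in Y]$.

Fix $b$ and $I\subseteq\{1,\dots,h\}$. Let $u_I$, of sort $\sA_j$, be the conjunction over $i\in I$ of $\tm{xor}_j\,1_{\sX_j}\,\Delta_j^{b_i}$, written in the $i$-th copy of the variables. Let $v_I$ be the disjunction of all $y_Y$, in which $y_Y$ is kept just if $b_i\notin Y_i$ for every $i\in I$.

On $\eta_{j+1}(a)$, the formula $u_I$ yields $\prod_{i\in I}[a_i\ne b_i]$. So does $v_I$: if $a$ lies in a box that is kept, then $a_i\ne b_i$ for all $i\in I$, and the converse is Lemma~\ref{lem:box}. Let $\Delta_{j+1}^b$ be the sum over all $I$ of $\tm{eq}_j\,u_I\,v_I$. It does not fail on $\eta_{j+1}(a)$, and in $\FF_2$ it yields
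\[
\sum_I\prod_{i\in I}[a_i\ne b_i]\;=\;\prod_{i=1}^h\bigl(1+[a_i\ne b_i]\bigr)\;=\;[a=b].
\]
The formula $\Delta_{j+1}$ is the same expression with all occurrences kept. Its size is $O(2^h(h\cdot\mathit{size}(\Delta_j)+|\mathcal B|))$. This is $2^{O(h)}$ because $r$ is fixed.
\end{proof}

\subsubsection*{Basic rules}
Put $m=h^r$, and let $\vec x=x_1,\dots,x_k$ be the variables of $\Delta_r$. We identify addresses of depth $r$ with numbers below $2^m$. Put $M_0=2^m$ and $M_{i+1}=2^{M_i}$, so that $M_{n-1}=\exp_n(m)$. We use the types
\[
\ty{Sel}=o\to o\to o,\qquad
\ty{Arr}=\underbrace{o\to\dots\to o}_{k}\to o,\qquad
\ty{Cont}=o\to o,\qquad
\ty{Bool}=\ty{Cont}\to\ty{Cont}\to\ty{Cont}.
\]
A number below $M_i$ will have type $\ty{Num}_i$. Here $\ty{Num}_0$ abbreviates $m$ separate parameters of type $\ty{Sel}$, $\ty{Num}_1=\ty{Arr}$, and $\ty{Num}_{i+1}=\ty{Num}_i\to\ty{Bool}$ for $i\ge1$. Thus $\ty{Num}_i$ has order $i$ for $i\ge1$.

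The bits $1$ and $0$ of an address are represented by the first and second projection, defined by $\nt{Fst}\,x\,y\to x$ and $\nt{Snd}\,x\,y\to y$. A predicate $P$ on one or two addresses that is computable in time $2^{O(h)}$ has a NAND circuit that can be constructed in time $2^{O(h)}$. We give each gate a non-terminal. The $i$-th input has the rule $G\,\vec p\,x\,y\to p_i\,x\,y$. The NAND of $G'$ and $G''$ has the rule
\[
G\,\vec p\,x\,y\to G'\,\vec p\,(G''\,\vec p\,y\,x)\,x .
\]
Write $C_P$ for the output gate. On projections $\vec p$, the term $C_P\,\vec p$ denotes the projection for $[P(\vec p\,)]$.

Let $\Delta(\vec p,\vec x)$ be the term obtained from $\Delta_r$ by replacing each occurrence of a variable $x:s$ by $C_P\,\vec p\;x\;0_s$, where $P(b)$ says that this occurrence is kept in $\Delta_r^b$. Let $\eta(\vec p\,)$ be the list of $k$ terms whose entry for $x:s$ is $C_P\,\vec p\;1_s\,0_s$, where $P(a)$ says that $\eta_r(a)$ sets $x$ to $1$. The \emph{basic} rules are those above and the following.
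\begin{align*}
\nt{True}\;c_1\,c_0\,u&\to c_1\,u
\qquad\qquad
\nt{False}\;c_1\,c_0\,u\to c_0\,u\\
\nt{Is}_P\;\vec p\;c_1\,c_0\,u&\to C_P\,\vec p\,(c_1\,u)\,(c_0\,u)\\
\nt{Zero}_1\;\vec x&\to0_{\sX_r}\\
\nt{Flip}_1\;f\,\vec p\;\vec x&\to\tm{xor}_r\,(f\,\vec x)\,\Delta(\vec p,\vec x)\\
\nt{Read}_1\;f\,\vec p\;c_1\,c_0\,u&\to
\tm{br}\,\bigl(c_1\,(\tm{and}_r\,(f\,\eta(\vec p\,))\,u)\bigr)\,
\bigl(c_0\,(\tm{and}_r\,(\tm{xor}_r\,1_{\sX_r}\,(f\,\eta(\vec p\,)))\,u)\bigr)
\end{align*}
A scheme cannot inspect a bit stored in a formula. So $\nt{Read}_1$ continues with both possible answers, and records in $u$ the conjunction of all answers assumed so far. Only on the branch where every answer is correct does $u$ evaluate to $1$.

\subsubsection*{Counters}
The remaining rules are written as equations $F\,\vec z=e$, where the parameters $\vec z$ are numbers and $e$ has type $\ty{Bool}$. Such an equation stands for the rule $F\,\vec z\,c_1\,c_0\,u\to e\,c_1\,c_0\,u$. If $\vec z$ lists the parameters in scope, then $\IF{e}{e_1}{e_0}$ stands for $K\,\vec z$, where $K$ is a fresh non-terminal with the rule
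\[
K\,\vec z\,c_1\,c_0\,u\to e\,(e_1\,c_1\,c_0)\,(e_0\,c_1\,c_0)\,u.
\]
Boolean connectives are expressed by conditionals.

For $0\le i\le n-1$ we define $\nt{Zero}_i$, an equality test $\nt{Eq}_i$, and an expression
\[
\INC{i}{x}{y}{e}{e'}.
\]
Its intended meaning is $e$ with $y=x+1$ if $x<M_i-1$, and $e'$ otherwise. The construction is a variant of the counting modules of Jones~\cite{Jon01}.

At level $0$, $\nt{Zero}_0$ is $m$ copies of $\nt{Snd}$, and $\nt{Eq}_0$ is $\nt{Is}_P$ for the equality predicate. The $\kw{inc}_0$ expression is $\IF{\nt{Is}_P\,x}{e[x'/y]}{e'}$, where $P$ says $x<M_0-1$ and $x'$ lists the $m$ circuit terms for the bits of $x+1$.

At level $1$, the operations $\nt{Zero}$, $\nt{Read}$ and $\nt{Flip}$ are basic. At a level $i\ge2$ they are
\[
\nt{Zero}_i\,q=\nt{False},\qquad
\nt{Read}_i\,x\,p=x\,p,\qquad
\nt{Flip}_i\,x\,p\,q=\IF{\nt{Eq}_{i-1}\,p\,q}{\neg(x\,q)}{x\,q}.
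\]
For $i\ge1$, equality is tested bit by bit:
\begin{align*}
\nt{Eq}_i\,x\,y&=E_i\,x\,y\,\nt{Zero}_{i-1},\\
E_i\,x\,y\,p&=(\nt{Read}_i\,x\,p\leftrightarrow\nt{Read}_i\,y\,p)\ \wedge\ (\INC{i-1}{p}{q}{E_i\,x\,y\,q}{\nt{True}}).
\end{align*}
For $i\ge1$, the $\kw{inc}_i$ expression stands for $J\,\vec z\;x\;\nt{Zero}_{i-1}$, where the fresh non-terminal $J$ propagates the carry:
\begin{align*}
J\,\vec z\;x'\,p={}&\kw{if}\ \nt{Read}_i\,x'\,p\\
&\kw{then}\ (\INC{i-1}{p}{q}{J\,\vec z\,(\nt{Flip}_i\,x'\,p)\,q}{e'})\\
&\kw{else}\ e[\nt{Flip}_i\,x'\,p/y].
\end{align*}
No term of type $\ty{Bool}$ is ever passed as an argument. Every parameter has order at most $n-1$, so all non-terminals have order at most $n$.

\subsubsection*{Simulating a machine}
Let $X\in\TT(n,r)$, and let $w$ be an input. From $w$ we can build in polynomial time a one-tape machine that starts on a blank tape, writes $w$, and decides whether $w\in X$. If so, it returns to its initial cell and stays there in a fixed state, over a fixed symbol. Choose $h=O(\log(|w|+2))$ large enough for the machine to finish in fewer than $M=\exp_n(h^r)=M_{n-1}$ steps.

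We run the machine on a cyclic tape with cells $0,\dots,M-1$, starting at cell $M-1$. Storing the state in the scanned cell, we describe one step by a local rule $\tau:\Gamma^3\to\Gamma$, with $|\Gamma|$ polynomial in $|w|$. Initially cell $M-1$ holds $\gamma_0$, and all other cells hold a blank $\square$. There is a symbol $\gamma_{\mathrm{acc}}$ such that cell $M-1$ holds it after $M-1$ steps just if $w\in X$.

In the following rules all numbers have level $n-1$, and we omit that index. We write $\kw{let}\ q=p+1\ \kw{in}\ e$ for $\INC{}{p}{q}{e}{e[\nt{Zero}/q]}$. The truth values $[\gamma=\square]$ and $[\gamma=\gamma_0]$ stand for $\nt{True}$ or $\nt{False}$.
\begin{align*}
\nt{Cell}_\gamma\,t\,p={}&\INC{}{t}{t'}{\nt{Step}_\gamma\,t'\,p}{(\INC{}{p}{q}{[\gamma=\square]}{[\gamma=\gamma_0]})}\\
\nt{Step}_\gamma\,t\,p={}&\kw{let}\ p'=p+1\ \kw{in}\ \kw{let}\ p''=p'+1\ \kw{in}\\
&\textstyle\bigvee_{\tau(\alpha,\alpha',\alpha'')=\gamma}
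(\nt{Cell}_{\alpha}\,t\,p\wedge\nt{Cell}_{\alpha'}\,t\,p'\wedge\nt{Cell}_{\alpha''}\,t\,p'')\\
\nt{Stop}\,u\to{}&\tm{br}\,u\,u\\
S\to{}&\nt{Cell}_{\gamma_{\mathrm{acc}}}\,\nt{Zero}\;\nt{Zero}\;\tm{test}\;\nt{Stop}\;1_{\sA_r}
\end{align*}
Call the resulting scheme $\G_w$. It has order at most $n$. Since $2^{O(h)}$ is polynomial in $|w|$, and $\kw{inc}$ expressions are nested only to a depth bounded in terms of $n$, it is constructed in polynomial time.

\begin{lemma}\label{lem:correct}
$\val(\sem{\G_w})=\top$ if, and only if, $w\in X$.
\end{lemma}
\begin{proof}
By~\eqref{eq:adequacy} we may work with the least solution of the rules in the monotone model. Write $\mathbf 0$ and $\mathbf 1$ for $(\sA_r,0)$ and $(\sA_r,1)$. A list of $m$ projections \emph{represents} the corresponding number below $M_0$. An element $f$ of type $\ty{Arr}$ represents $z<M_1$ if, for every address $a$, it maps the proper values given by $\eta_r(a)$ to $(\sX_r,\text{bit $a$ of }z)$. Then $\nt{Zero}_1$ represents $0$. By Lemma~\ref{lem:address}, $\nt{Flip}_1$ takes representations of $z$ and $b$ to a representation of $z$ with bit $b$ flipped.

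\emph{Wrong answers are harmless.} Treat $\ty{Sel}$, $\ty{Arr}$ and $\ty{Cont}$ as distinct atomic types, and define \emph{good} elements as follows.
\begin{itemize}
\item At $\ty{Sel}$, they are the two projections.
\item At $\ty{Arr}$, they are the elements that represent a number.
\item At $\ty{Cont}$, they are the $c$ with $c\,\mathbf 0=\bot$ and $c\,\mathbf 1\in\{\bot,\top\}$.
\item At function types built from these, they are the functions that preserve goodness.
\end{itemize}
A good $e$ of type $\ty{Bool}$ \emph{represents} the bit $\beta$ if $e\,c_1\,c_0\,\mathbf 1=c_\beta\,\mathbf 1$ for all good $c_1,c_0$.

The basic rules are not recursive and mention no other non-terminals. Their denotations are good. This is immediate, or was just shown, except for $\nt{Read}_1$. Let its arguments $f,\vec p,c_1,c_0$ be good, and let $\beta$ be the bit that $f$ stores at $\vec p$. On $u=\mathbf 0$, both continuations receive $\mathbf 0$, and the result is $\bot$. On $u=\mathbf 1$, the continuation $c_\beta$ receives $\mathbf 1$ and the other receives $\mathbf 0$, so the result is $c_\beta\,\mathbf 1$. Hence $\nt{Read}_1\,f\,\vec p$ is good and represents $\beta$.

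Now consider the non-terminals introduced by equations and conditionals. Their types end in $\ty{Cont}$, so the least element of each of these types is good. Once the final argument $u$ is removed, their right-hand sides are built by application from parameters and non-terminals, respecting the three atomic types. Hold the basic denotations fixed. By induction, all Kleene iterates of these non-terminals are good, and so their denotations are good.

\emph{Correct answers compute the intended values.} Suppose that $e$ represents $\beta$, that $e_\beta$ represents $\beta'$, and that $e_{1-\beta}$ is good. Then $e_1\,c_1\,c_0$ and $e_0\,c_1\,c_0$ are good continuations whenever $c_1$ and $c_0$ are. So $\IF{e}{e_1}{e_0}$ represents $\beta'$. As every expression is good in a good environment, we may always disregard the branch of a conditional that is not taken.

For $i\ge2$, say that a good element of type $\ty{Num}_i$ represents $z<M_i$ if it maps every representation of $p<M_{i-1}$ to a representation of bit $p$ of $z$. By induction on $i$, all operations of level $i$ have their intended meaning on representations. For level $0$, and for $\nt{Zero}_1$, $\nt{Read}_1$ and $\nt{Flip}_1$, this follows from the above. For $\nt{Zero}_i$, $\nt{Read}_i$ and $\nt{Flip}_i$ with $i\ge2$, it follows from the correctness of $\nt{Eq}_{i-1}$. The two loops are handled by downward induction on $p$. The call $E_i\,x\,y\,p$ tests whether $x$ and $y$ agree on all bits from $p$ upwards. The call $J\,\vec z\,x'\,p$ evaluates $e$ with $y=x'+2^p$ if this number is below $M_i$, and evaluates $e'$ otherwise.

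Next, downward induction on $t$ shows that $\nt{Cell}_\gamma\,t\,p$ represents the truth value of
\begin{center}
``after $j=M-1-t$ steps, cell $p+j\bmod M$ holds $\gamma$''.
\end{center}
For $j=0$ this describes the initial tape. For $j>0$, cell $p+j$ is determined by the cells $p+(j-1)$, $(p+1)+(j-1)$ and $(p+2)+(j-1)$ after $j-1$ steps, and these are the cells that $\nt{Step}_\gamma$ examines.

Finally, $\tm{test}$ and $\nt{Stop}$ denote good continuations, which map $\mathbf 1$ to $\top$ and $\bot$ respectively. So $S$ denotes $\top$ if $w\in X$, and $\bot$ otherwise.
\end{proof}

Thus $w\mapsto\G_w$ reduces the complement of $X$ to $\MC_n(L_r)$. Since $\TT(n,r)$ is closed under complement, we obtain the following proposition. Together with Proposition~\ref{prop:upper}, it proves Theorem~\ref{thm:main}.

\begin{proposition}
$\MC_n(L_r)$ is $\TT(n,r)$-hard for $n\ge2$.
\end{proposition}

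\begin{remark}
Hardness also holds under the convention of~\cite{Ong06,KO11} that value trees do not contain $\bot$. Replace the right-hand side $t$ of each rule introduced by an equation or a conditional by $\tm{br}\,t\,t$. This does not change the values $\bot$ and $\top$, so the proof above still applies. A head reduction that produces no terminal now uses only non-recursive rules, and therefore terminates.
\end{remark}

\section{Application to the Classification of Fixed Properties}\label{sec:app}

The classes $\TT(n,r)$ are closed under polynomial-time Turing reductions, because $\log^r(N^c)=c^r\log^rN$. Moreover
\[
\TT(n,r)\subseteq\mathrm{DTIME}\bigl(\exp_n(\log^{r+1/2}N)\bigr)\subsetneq\TT(n,r+1)
\]
by the time hierarchy theorem~\cite{HS65}. Hence
\[
(n-1)\text{-EXPTIME}=\TT(n,1)\subsetneq\TT(n,2)\subsetneq\TT(n,3)\subsetneq\dots\subseteq n\text{-EXPTIME},
\]
and Theorem~\ref{thm:main} gives:

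\begin{corollary}\end{corollary}
\begin{corollary}\label{cor:hierarchy}
Let $n\ge2$. The problems $\MC_n(L_1),\MC_n(L_2),\dots$ have strictly increasing degrees, under both many-one and Turing polynomial-time reductions. For $r\ge2$, the problem $\MC_n(L_r)$ is neither in $(n-1)$-EXPTIME nor $n$-EXPTIME hard.
\end{corollary}

The chain starts as low as possible. Call a property \emph{nontrivial} if it holds of some tree and fails of another.

\begin{theorem}\label{thm:rice}
For every nontrivial regular property $L$ and every $n\ge2$, the problem $\MC_n(L)$ is $(n-1)$-EXPTIME hard.
\end{theorem}
\begin{proof}
Regular properties are closed under complement, and every nonempty one contains a regular tree (Rabin's theorems; see~\cite{Tho97}). So there are order-$0$ schemes, with start symbols $S_1$ and $S_0$, that generate a tree in $L$ and a tree outside $L$ respectively.

Given $X\in(n-1)$-EXPTIME and an input $w$, we repeat the construction of Section~\ref{sec:lower} without arrays. Take $\ty{Cont}=o$ and delete the argument $u$ everywhere, so that $\ty{Bool}=\ty{Sel}$. Let $m$ be a sufficiently large polynomial in $|w|$. The level-$0$ counters need only circuits for equality, comparison and successor, which have polynomial size. Put $\ty{Num}_1=\ty{Num}_0\to\ty{Bool}$, and define the operations of level $1$ in the same way as those of higher levels. Now $\ty{Num}_i$ has order $i+1$. A scheme of order $n$ can therefore use numbers of level $n-2$, which count up to $M_{n-2}=\exp_{n-1}(m)$. Take the start rule
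\[
S\to\nt{Cell}_{\gamma_{\mathrm{acc}}}\,\nt{Zero}\;\nt{Zero}\;S_1\,S_0.
\]

Interpret this scheme in the continuous functions over the domain of trees, where $S$ denotes the value tree. Let the two projections represent the two bits. The inductions in the second part of the proof of Lemma~\ref{lem:correct} apply as before; goodness is not needed, since a projection ignores the branch not taken. They show that $\nt{Cell}_{\gamma_{\mathrm{acc}}}\,\nt{Zero}\;\nt{Zero}$ denotes the first projection if $w\in X$, and the second otherwise. So the value tree is in $L$ just if $w\in X$.
\end{proof}

\section{Related Work}\label{sec:related}

The closest work is that of Kobayashi and Ong~\cite{KO11}, which established the two ends of our hierarchy. Their upper bound for disjunctive APT restricts the order-$1$ types in the type system of~\cite{KO09}. We owe to it the idea that a saving at order $1$ propagates through all higher orders. Their restriction rests on the fact that a run follows a single path. Ours rests on linear algebra and on Lemma~\ref{lem:context}.

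Hague and To~\cite{HT10} studied linear-time and branching-time logics on collapsible higher-order pushdown systems. Parys~\cite{Par17} determined the complexity of the diagonal and finiteness problems; the lower bound for finiteness had been left open in~\cite{KO11}. Other refinements measure the program differently, by the depth of call-by-value types~\cite{TK14} or by linear order~\cite{CGM18}. We know of no earlier fixed property whose complexity was proved to lie strictly between $(n-1)$-EXPTIME and $n$-EXPTIME.

Evaluation in a finite model is an established method for trivial automata, due to Aehlig~\cite{Aeh07} and developed by Salvati and Walukiewicz~\cite{SW15}. Terui~\cite{Ter12} used semantic evaluation to obtain exact complexity bounds for the simply-typed $\lambda$-calculus. Counting with higher-order functions, and simulating a machine by a recursive description of its cells, are standard techniques; see Jones~\cite{Jon01}. Theorem~\ref{thm:rice} is a direct application of them.

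The combinatorial ingredients come from communication complexity. Aho, Ullman and Yannakakis~\cite{AUY83} bounded deterministic communication by the product of the nondeterministic and co-nondeterministic complexities, up to a constant factor. Lov\'asz and Saks~\cite{LS93} showed that one factor can be replaced by the logarithm of the rank, and Lemma~\ref{lem:rank} adapts their argument. The function ``$a_i\ne b_i$ for all $i$'' behind Lemma~\ref{lem:address} is the list-nonequality function of Mehlhorn and Schmidt~\cite{MS82}. It is closely related to the disjointness example of Razborov~\cite{Raz90}, which shows that the quadratic gap is attained. The new steps here are to enforce the hypotheses of these bounds, in nested form, by one finite automaton, and to transfer both bounds to schemes of every order $n\ge2$.

Ladner's theorem~\cite{Lad75} gives intermediate problems by diagonalisation, but does not place them in a prescribed family. Whether a given family contains such problems is a separate question. Constraint satisfaction problems over finite templates do not~\cite{Bul17,Zhu17}, whereas those over infinite templates do~\cite{BG08}. Corollary~\ref{cor:hierarchy} answers this question for higher-order model checking.

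\section{Conclusion}\label{sec:conc}

For every $r$ we have exhibited a trivial APT whose acceptance problem on order-$n$ recursion schemes, $n\ge2$, is complete for time $\exp_n(O(\log^rN))$. Nontrivial regular properties thus range from $(n-1)$-EXPTIME to $n$-EXPTIME through infinitely many distinct degrees. We have not determined all the degrees that occur, and our proofs do not cover order $1$. We also leave open whether one can decide, given an automaton, if its acceptance problem lies in $(n-1)$-EXPTIME.

\end{document}
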